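\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\s{\mathbb{S}}
\def\F{\mathcal{F}}
\def\L{\mathcal{L}}
\def\H{\mathcal{H}}
\def\e{\varepsilon}
\def\p{\partial}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Morse structures for germs of holomorphic foliations\\ and the foliations on small spheres\footnote{{\it Key words:} holomorphic foliation, Morse function, contact point, polar variety, topological moduli. {\it Mathematics Subject Classification:} 32S65, 37F75, 58K15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

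\begin{document}
\maketitle

\begin{abstract}
Lim\'on and Seade conjectured that every germ of holomorphic foliation at $0\in\C^n$ has only non-degenerate contacts with the level spheres of each function in some open set of Morse functions of index $0$. We prove this for all foliations of codimension one, where a generic Hermitian metric works, and we disprove it in every higher codimension. They also asked whether, when the contacts are non-degenerate, the foliation induced on a small sphere is independent of the radius. For isolated singularities of codimension one with $n\ge3$ this is true topologically, with no condition on the Morse indices, and false differentiably. For vector fields it is false for every $n\geq 2$: uncountably many topological types can occur.
\end{abstract}

\section*{Introduction}

The idea of studying a foliation through the critical points of a function on its leaves goes back to Thom \cite{Thom}. Near a singular point $0\in\C^n$ of a holomorphic foliation $\F$, the natural function to use is the squared distance to $0$, or more generally a function $g$ with a non-degenerate minimum there. Its critical points on the leaves are the contacts of $\F$ with the level spheres $\s_\e$ of $g$. This approach was developed for vector fields by G\'omez-Mont, Seade and Verjovsky \cite{GSV}, in codimension one by Ito and Sc\'ardua \cite{IS1}, and in all dimensions by Lim\'on and Seade \cite{LS}.

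The theory rests on the hypothesis that all contacts are non-degenerate. One then says that $\F$ \emph{carries the Morse structure} of $g$. Lim\'on and Seade show that this happens exactly when the contacts form a reduced submanifold, of real codimension twice the dimension of $\F$, transversal to $\F$. They use this to describe the leaves. They also prove that if every contact has Morse index $0$, then the foliation $\F_\e$ induced on $\s_\e$ does not depend on $\e$ \cite[Theorem 5.1]{LS}. They leave two problems open. Their \emph{Conjecture} says that every germ carries the Morse structure of all the functions in some (non-empty) open set. Their \emph{Question 1} asks whether $\F_\e$ is independent of $\e$, topologically or differentiably, when the indices are arbitrary; they expect a negative answer in general.

The earlier results that we know concern particular families. Non-degeneracy holds for generic linear vector fields \cite{CKP,GSV}, for a dense set of linear foliations of codimension one \cite{IS1}, and for Fermat polynomials of degree at least three, hence up to isotopy for homogeneous polynomials with an isolated critical point \cite[\S6]{LS}. Recently Ito and Sc\'ardua \cite{IS2} proved it for non-linearizable resonant saddles in $\C^2$, in Poincar\'e--Dulac coordinates of high order, and described $\F_\e$ for the model saddles. Non-degenerate contacts also enter Gehlawat's work on the Jouanolou foliations \cite{Ge}.

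Our main result (Theorem \ref{t:generic}) removes the hypothesis in codimension one. Every germ of codimension one, whatever its singular set, carries the Morse structure of every Hermitian metric outside a nowhere dense semialgebraic set, and of all Morse functions whose quadratic part is close to such a metric. In particular the round metric works in generic linear coordinates. The proof is a dimension count on the limits at $0$ of the second order jets of the leaves. It is modelled on the use of limits of tangent spaces in the theory of polar varieties \cite{Te}.

Codimension one is the exact range in which the Conjecture holds. We show (Theorem \ref{t:counter}) that the vector field
$$(y^2+z)\,\p_x+x^3\,\p_y+z^2\,\p_z ,$$
which has an isolated singularity, has a degenerate contact on every small sphere of \emph{every} Morse function. Counterexamples of every dimension and every codimension $\geq2$ follow. In $\C^4$ there is even a linear one.

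The last two sections answer Question 1. For an isolated singularity of codimension one with $n\ge3$, the topological type of $\F_\e$ is constant whatever the indices (Theorem \ref{t:trivial}), but its differentiable type need not be (Proposition \ref{p:smooth}). For vector fields, in every $\C^n$, even the topological type can take uncountably many values as $\e\to0$ (Theorem \ref{t:moduli}). In $\C^2$ this happens for a polynomial vector field and the round metric.

Thus both problems are settled for isolated singularities of dimension $d=1$ and $d=n-1$. For $2\le d\le n-2$ our counterexamples to the Conjecture have non-isolated singularities, and we do not treat Question 1. We know of no foliation in that range with an isolated singularity (cf.\ \cite{CL}).

\section{Definitions and two criteria}

Throughout, $\F$ is a germ at $0\in\C^n$ of a singular holomorphic foliation of dimension $d$, with $1\le d<n$. The singularity is isolated only when we say so, and leaves are taken in the regular part. A \emph{Morse function} is a real function of class $C^2$ near $0$ of the form $g=q+o(|z|^2)$, where $q$ is a positive definite real quadratic form, the \emph{quadratic part} of $g$. We put $\s_\e=\{g=\e^2\}$ for small $\e>0$.

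\begin{definition}[\cite{LS}]
A \emph{contact} is a regular point of $\F$ that is a critical point of the restriction of $g$ to its leaf. Non-degeneracy and index refer to this restriction. The foliation \emph{carries the Morse structure} of $g$ if all contacts in some neighbourhood of $0$ are non-degenerate.
\end{definition}

We write $M^*$ for the set of contacts, $M=M^*\cup\{0\}$ for the polar variety, and $M_\e=M\cap\s_\e$. The following two criteria are standard. A holomorphic vector field $F=\sum F_j\,\p/\p z_j$ acts on functions as a derivation, and $\bar F$ is its conjugate.

\begin{lemma}\label{l:vf}
If $\F$ is defined by $F$, its contacts are the regular points where $Fg=0$. A contact near $0$ has index $0$, is degenerate, or has index $1$, according as $|F^2g|-F\bar Fg$ is negative, zero or positive.
\end{lemma}

\begin{proof}
In the complex time $t$ of $F$, the restriction of $g$ to a leaf is
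$$g+2\Re(t\,Fg)+\Re(t^2F^2g)+|t|^2F\bar Fg+o(|t|^2).$$
Moreover $F\bar Fg=\sum F_j\bar F_k\,g_{z_j\bar z_k}>0$, since $g$ is strictly convex near $0$.
\end{proof}

\begin{lemma}\label{l:open}
Suppose that $\F$ is invariant under homotheties, has an isolated singularity, and carries the Morse structure of $q$. Then it carries that of every $g$ with quadratic part $q$. If $p_k\to0$ are contacts for $g$ and $p_k/|p_k|\to p$, then $p$ is a contact for $q$, with the same index as $p_k$ for large $k$.
\end{lemma}

\begin{proof}
As $r\to0$, the functions $r^{-2}g(rz)$ tend to $q$ in the $C^2$ topology near the unit sphere, which is compact and consists of regular points.
\end{proof}

\section{Generic metrics in codimension one}

Put $V=\C^n$, and let $\H$ be the cone of positive definite Hermitian forms $h$ on $V$, linear in the first variable. It has real dimension $n^2$. We identify $h$ with the function $h(z,z)$.

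\begin{theorem}\label{t:generic}
Let $\F$ be any germ of holomorphic foliation of codimension one at $0\in\C^n$, $n\ge2$. There is a closed semialgebraic set $\Sigma\subset\H$ of dimension at most $n^2-1$ with the following property. Each $h\in\H\setminus\Sigma$ has a neighbourhood in the space of real quadratic forms such that $\F$ carries the Morse structure of every Morse function whose quadratic part lies in that neighbourhood.
\end{theorem}

We need three lemmas. Let $\F$ be defined by an integrable holomorphic $1$-form $\omega$ that vanishes only at the singular points. We regard $\omega$ and the $(1,0)$-form $\p g$ as maps into $V^*$. Their derivatives $D\omega_z$ and $D(\p g)_z$ are maps $V\to V^*$, complex linear and real linear respectively. A regular point $z$ is a contact exactly when $\p g_z=c\,\omega_z$ for some $c\in\C$.

\begin{lemma}\label{l:deg}
Such a contact is degenerate if and only if there are a non-zero $w\in\ker\omega_z$ and $\tau\in\C$ with
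$$D(\p g)_z(w)=c\,D\omega_z(w)+\tau\,\omega_z .$$
\end{lemma}

\begin{proof}
Keep $c$ fixed. The form $\p g-c\,\omega$ vanishes at $z$, and its restriction to the leaf $\L$ through $z$ is $\p(g|_\L)$. So the derivative of $\p(g|_\L)$ at $z$ in the direction $w$ is the restriction of $D(\p g)_z(w)-cD\omega_z(w)$ to $\ker\omega_z$. Since $d(g|_\L)=2\Re\p(g|_\L)$, this restriction vanishes exactly when $w$ is in the kernel of the Hessian.
\end{proof}

Give $V\oplus V^*$ the symplectic form $\big((w,\eta),(w',\eta')\big)\mapsto\eta(w')-\eta'(w)$. Let $Y$ be the algebraic set of triples $(\zeta,\xi,\Lambda)$ such that $\zeta\in V$, $\xi\in V^*$, $\xi(\zeta)=1$, and $\Lambda\subset V\oplus V^*$ is a complex Lagrangian subspace containing $(0,\xi)$.

Put $\rho(z)=\omega_z(z)$. For $1\le j\le n$, at the points where $z_j\rho(z)\ne0$, define
$$\gamma_j(z)=\Big(\frac z{z_j},\ \frac{z_j\,\omega_z}{\rho(z)},\ \Lambda_j(z)\Big),$$
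$$\Lambda_j(z)=\Big\{\Big(w,\ \frac{z_j^2}{\rho(z)}D\omega_z(w)+\tau\omega_z\Big)\ \Big|\ w\in\ker\omega_z,\ \tau\in\C\Big\}.$$
The space $\Lambda_j(z)$ has dimension $n$. It is isotropic because $d\omega$ vanishes on $\ker\omega_z$. Hence $\gamma_j(z)\in Y$. Geometrically, $\Lambda_j(z)$ is a tangent space of the conormal bundle of the leaf through $z$, magnified by the factor $1/z_j$. Using Lagrangian subspaces instead of second fundamental forms lets us pass to the limit when some curvatures of the leaves tend to infinity.

\begin{lemma}\label{l:limits}
There is an algebraic set $\Gamma\subset Y$ of complex dimension at most $n-1$ that contains every limit in $Y$ of a sequence $\gamma_j(p_k)$ with $p_k\to0$.
\end{lemma}

\begin{proof}
If $\rho\equiv0$, take $\Gamma=\emptyset$. Otherwise choose $i$ with $\omega_i\not\equiv0$, where $\omega=\sum\omega_l\,dz_l$. The vectors $\omega_ie_l-\omega_le_i$, $l\neq i$, are a basis of $\ker\omega_z$ at a general point. So the Pl\"ucker coordinates of $\Lambda_j(z)$ are meromorphic in $z$, and $\gamma_j$ is a meromorphic map from a ball around $0$ to the projective variety $\C P^n\times\C P^n\times{\rm Gr}(n,2n)$.

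The closure of the graph of $\gamma_j$ is an irreducible analytic set of dimension $n$. Its fibre over $0$ is a proper analytic subset, and so has dimension at most $n-1$. This fibre is algebraic by Chow's theorem. Let $\Gamma$ be the intersection with $Y$ of the union of these $n$ fibres.
\end{proof}

Given $y=(\zeta,\xi,\Lambda)\in Y$ and $h\in\H$, put $h^\flat(w)=h(\cdot,w)/h(\zeta,\zeta)\in V^*$. We call $h$ \emph{bad for} $y$ if
\begin{equation}\label{e:bad}
h^\flat(\zeta)=\xi\qquad\text{and}\qquad (w,h^\flat(w))\in\Lambda\ \text{ for some } w\ne0 .
\end{equation}

\begin{lemma}\label{l:bad}
For each $y\in Y$, the forms that are bad for $y$ make up a semialgebraic set of dimension at most $(n-1)^2$.
\end{lemma}

\begin{proof}
Let $H=\ker\xi$, so that $V=\C\zeta\oplus H$. The first condition in \eqref{e:bad} says that this decomposition is orthogonal for $h$. Such forms are parametrized by $h(\zeta,\zeta)>0$ and the positive form $h'=h|_H/h(\zeta,\zeta)$. This gives an open set in a real vector space of dimension $(n-1)^2+1$.

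The second condition says that the real linear map
$$\Lambda\longrightarrow V^*,\qquad (w,\eta)\longmapsto\eta-h^\flat(w),$$
between spaces of equal dimension, has a kernel. Its determinant is a polynomial in $h'$. It suffices to show that this polynomial is not identically zero.

Let $W$ be the projection of $\Lambda$ to $V$. Since $\Lambda$ is isotropic, every $\eta$ with $(0,\eta)\in\Lambda$ vanishes on $W$. In particular $W\subset H$. It also follows that, for $(w,\eta)\in\Lambda$, the number $\eta(w)$ depends only on $w$, and is a quadratic form in $w$. So $|\eta(w)|\le C|w|^2$ for some $C$. An element of the kernel satisfies $\eta(w)=h'(w,w)$. If $h'$ is larger than $C|w|^2$ on $H\setminus\{0\}$, this forces $w=0$, and then $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
The pairs $(y,h)\in\Gamma\times\H$ with $h$ bad for $y$ form a semialgebraic set. By Lemmas \ref{l:limits} and \ref{l:bad}, its real dimension is at most
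$$2(n-1)+(n-1)^2=n^2-1 .$$
Let $\Sigma$ be the closure of its projection to $\H$. It is semialgebraic and satisfies the same bound.

Suppose that $h\in\H$ has no neighbourhood as in the statement. We show that $h\in\Sigma$. There are Morse functions $g_k$, with quadratic parts $q_k\to h$, each having degenerate contacts arbitrarily close to $0$. Choose such contacts $p_k\to0$ so that the second derivatives of $g_k$ and $q_k$ differ by at most $1/k$ on the ball of radius $|p_k|$. Write $(\p g_k)_{p_k}=c_k\,\omega_{p_k}$ and $T_k=D(\p g_k)_{p_k}$.

After passing to a subsequence, a coordinate of $p_k$ of largest modulus occurs in a fixed place $j$. Call this coordinate $s_k$. We may assume that $p_k/s_k\to\zeta\neq0$ and $\bar s_k/s_k\to\nu^2$, with $|\nu|=1$. By the choice of $p_k$,
$$(\p g_k)_{p_k}/\bar s_k\longrightarrow h(\cdot,\zeta),\qquad T_k\longrightarrow\big(w\mapsto h(\cdot,w)\big).$$
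Therefore
$$\kappa_k:=\frac{c_k\,\rho(p_k)}{s_k^2}=\frac{(\p g_k)_{p_k}(p_k)}{s_k^2}\longrightarrow\nu^2h(\zeta,\zeta)\ne0 .$$
In particular $\gamma_j(p_k)$ is defined for large $k$. Its second component is $(\p g_k)_{p_k}/(\kappa_ks_k)$, which tends to $\xi:=h^\flat(\zeta)$. The Grassmannian is compact, so we may assume that $\Lambda_j(p_k)\to\Lambda$. Then $y=(\zeta,\xi,\Lambda)$ belongs to $\Gamma$.

By Lemma \ref{l:deg} there are unit vectors $w_k$ with
$$\big(w_k,\ T_k(w_k)/\kappa_k\big)\in\Lambda_j(p_k).$$
In the limit we get a unit vector $w$ with $(w,\nu^{-2}h^\flat(w))\in\Lambda$. Multiplying by $\nu$, and using that $h^\flat$ is antilinear, we obtain $(\nu w,h^\flat(\nu w))\in\Lambda$. So $h$ is bad for $y$, and $h\in\Sigma$.
\end{proof}

The map $A\mapsto|Az|^2$ is a submersion from $GL(n,\C)$ onto $\H$. Hence:

\begin{corollary}\label{c:round}
In an open dense set of linear coordinate systems, a given germ of codimension one carries the Morse structure of $|z_1|^2+\dots+|z_n|^2$. In particular, for a non-constant holomorphic germ $f$, there is a ball in which this function is simultaneously Morse on all the fibres of $f$, away from the critical points of $f$.
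\end{corollary}

The next example shows that Hermitian forms cannot be replaced by real quadratic forms in Theorem \ref{t:generic}. So the open set in the Conjecture cannot in general be taken dense.

\begin{example}
Let $F=x\p_x-e^{i\pi/6}y\p_y$ and $q=|x|^2+|y|^2+\frac12\Re(x^2+y^2)$. Put $a=2\arg x$, $b=2\arg y$, $w(a)=1+\frac12e^{ia}$ and $\varphi=\arg w$. Then
$$Fq=|x|^2w(a)-e^{i\pi/6}|y|^2w(b).$$
The only critical points of $\varphi$ are $\pm2\pi/3$, with values $\pm\pi/6$. As $a$ runs over $[0,\pi]$, the equation $\varphi(b)=\varphi(a)-\pi/6$ has a continuous solution $b\in[-2\pi/3,0]$, equal to $-2\pi/3$ exactly at the two ends. Taking $|x|=1$ and $|y|^2=|w(a)/w(b)|$ gives a path of contacts. Along it $Fq$ is a submersion, because $\varphi'(a)$ and $\varphi'(b)$ never vanish together.

At the ends, $F^2q=1+e^{ia}+|y|^2$ and $F\bar Fq=1+|y|^2$. So the index is $1$ at $a=0$ and $0$ at $a=\pi$. A path of contacts with these indices at its ends persists under $C^2$-small perturbations of $q$, and it contains a degenerate contact by Lemma \ref{l:vf}. Applying this to $r^{-2}g(rz)$, we see that $F$ does not carry the Morse structure of any $g$ whose quadratic part is close to $q$.
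\end{example}

\section{Unavoidable degenerate contacts in higher codimension}

\begin{theorem}\label{t:counter}
Let $1\le d\le n-2$. There is a polynomial foliation of dimension $d$ in $\C^n$, singular at $0$, such that for every Morse function $g$, every sufficiently small sphere $\s_\e$ contains a degenerate contact. For $d=1$ the singularity is isolated.
\end{theorem}

The essential case is the following one.

\begin{lemma}\label{l:C3}
The vector field $F=(y^2+z)\p_x+x^3\p_y+z^2\p_z$ in $\C^3$ has this property.
\end{lemma}

\begin{proof}
The origin is the only zero of $F$. Let $q$ be the quadratic part of $g$. Let $c$, $A$, $B$ be the values at $(1,0,0)$ of $q$, $\p q/\p x$, $\p q/\p y$. Then $\Re A=c>0$, so $A\ne0$. Substitute
$$x=\e t,\qquad y=\e^2u,\qquad z=\e^3v,\qquad\text{with } t>0,\ u,v\in\C .$$
The components of $F$ become $\e^3(v+\e u^2)$, $\e^3t^3$ and $\e^6v^2$. As $\e\to0$ we have, in the $C^1$ topology on compact sets,
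$$\e^{-1}g_x\to At,\qquad \e^{-1}g_y\to Bt,\qquad \e^{-2}g\to ct^2,\qquad \e^{-4}Fg\to Atv+Bt^4 .$$
The limit system $ct^2=1$, $Atv+Bt^4=0$ does not involve $u$. It has the solution $t_0=c^{-1/2}$, $v_0=-Bt_0^3/A$, and its Jacobian in $(t,v)$ is invertible there.

Fix $R>0$. For small $\e$, the implicit function theorem gives a solution $(t_\e(u),v_\e(u))$ of $g=\e^2$, $Fg=0$, continuous on $|u|\le R$ and tending uniformly to $(t_0,v_0)$. This is a disc of contacts in $\s_\e$.

Now use
$$F^2g=(2yx^3+z^2)g_x+3x^2(y^2+z)g_y+2z^3g_z+\sum F_jF_k\,g_{jk},$$
where the $g_{jk}$ are the second derivatives of type $(2,0)$. Uniformly on the disc,
$$\e^{-6}F^2g\longrightarrow 2At_0^4\,u+C,\qquad \e^{-6}F\bar Fg\longrightarrow\ell .$$
Here $C$ depends only on $q$, and $\ell>0$ is the Levi form of $q$ evaluated on $(v_0,t_0^3,0)$. Neither depends on $R$, so we can choose $R$ with $2|A|t_0^4R>|C|+\ell$. For small $\e$, the function $|F^2g|-F\bar Fg$ is then positive on $|u|=R$ and negative at the interior point $u=-C/(2At_0^4)$. It therefore vanishes somewhere on the disc, and Lemma \ref{l:vf} applies.
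\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Put $m=n-d+1\ge3$. Let $\F_0$ be the foliation in $\C^m$ defined by $F+\sum_{j>3}z_j\p_{z_j}$. It has an isolated singularity and leaves $\C^3$ invariant. A Morse function on $\C^m$ restricts to one on $\C^3$, so $\F_0$ has the required property by Lemma \ref{l:C3}. This settles the case $d=1$.

In general, take the foliation whose leaves are $\L\times\C^{d-1}$, with $\L$ a leaf of $\F_0$. Given a Morse function $g(z,w)$ on $\C^m\times\C^{d-1}$, let $w=\sigma(z)$ be the minimum point of $g(z,\cdot)$ near $0$. The map $\sigma$ is $C^1$, and $\tilde g(z)=g(z,\sigma(z))$ has differential $(d_zg)(z,\sigma(z))$. So $\tilde g$ is $C^2$, and it is a Morse function on $\C^m$.

If $z\in\L$ is a contact for $\tilde g$, then $(z,\sigma(z))$ is a contact for $g$ on the same level. The Hessian of $g$ on $\L\times\C^{d-1}$ has a positive definite block in the variable $w$, whose Schur complement is the Hessian of $\tilde g|_\L$. Hence one contact is degenerate if and only if the other is.
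\end{proof}

For $n\ge4$ there is also a linear counterexample, with a topological explanation.

\begin{example}
Consider the action $t\cdot(u,v)=(tu,t^{-1}v)$ of $\C^*$ on $\C^2\times\C^2$. Let $g$ be any Morse function, and let $B=\{g\le\e^2\}$ with $\e$ small. The leaves in $\{u=0\}\cup\{v=0\}$ are punctured lines, which are transversal to $\s_\e$. So for small $\delta$ there are no contacts on $\s_\e\cap\{|u||v|\le\delta^2\}$. The closed submanifold
$$P=\{(u,\ \delta^2\bar u/|u|^2)\mid u\in\C^2\setminus\{0\}\}$$
is a union of leaves, and these are the fibres of the projection $P\cong\C^2\setminus\{0\}\to\C P^1$. For small $\delta$ each of them meets the interior of $B$, and so contains a minimum of $g$. Thus the contacts in $P\cap B$ form a non-empty compact subset of the interior of $B$.

If all these contacts were non-degenerate, they would form a covering of $\C P^1$. One sheet would be a continuous section of $\C^2\setminus\{0\}\to\C P^1$, and no such section exists. Since $\e$ is arbitrary, degenerate contacts accumulate at $0$.
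\end{example}

\section{Small spheres in codimension one}

From now on the singularity is isolated and $g$ is real analytic. The leaves of $\F$ cut out a foliation $\F_\e$ on $\s_\e\setminus M_\e$. We call $\F_\e$ and $\F_{\e'}$ \emph{topologically equivalent} if there is a homeomorphism $\s_\e\to\s_{\e'}$ taking $M_\e$ onto $M_{\e'}$ and leaves onto leaves. They are \emph{differentiably equivalent} if it can be chosen to be a $C^1$ diffeomorphism.

\begin{theorem}\label{t:trivial}
Let $\F$ have codimension one and an isolated singularity in $\C^n$, $n\ge3$. If $\F$ carries the Morse structure of $g$, then the foliations $\F_\e$ are topologically equivalent for all small $\e$. In particular this holds for the spheres of a generic Hermitian metric.
\end{theorem}

The proof follows the method of Thom and Fukuda \cite{Fu} for maps that are finite on their critical set. We use two classical results.

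\smallskip\noindent
(S) \cite[Part I, \S1.7]{GM}. Let $\Phi:X\to Y$ be a proper real analytic map of manifolds and $M\subset X$ a closed analytic set. Then $X$ and $\Phi(X)$ have subanalytic Whitney stratifications such that $M$ is a union of strata and $\Phi$ maps each stratum submersively into a stratum.

\smallskip\noindent
(T) Thom's second isotopy lemma \cite[Ch.~II, 5.8]{GWPL}, \cite[Proposition 11.2]{Mat}. Let $X\xrightarrow{\Phi}Z\xrightarrow{\pi}I$ be proper smooth maps, where $X$ and $Z$ are closed Whitney stratified subsets of manifolds and $I$ is an open interval. Suppose that $\Phi$ maps strata submersively into strata and that $\pi$ is a submersion on each stratum. Suppose also that Thom's condition holds: when points of a stratum $S'$ tend to a point $x$ of a stratum $S$, every limit of $\ker d(\Phi|_{S'})$ contains $\ker d_x(\Phi|_S)$. Then the maps induced by $\Phi$ over any two points of $I$ are conjugate by homeomorphisms preserving the strata.

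\begin{proof}[Proof of Theorem \ref{t:trivial}]
By Malgrange's theorem \cite{Mal}, $\F$ is defined by $df$, where $f$ is holomorphic with an isolated critical point at $0$. For small $\e_0$ consider the proper map
$$\Phi=(f,g):\ X=\{g<\e_0^2\}\longrightarrow\C\times(-\infty,\e_0^2).$$
Its critical set is $M$. The fibres of $\Phi|_M$ are discrete, since non-degenerate contacts are isolated in their leaves.

Take stratifications as in (S). Keep the strata contained in $M$, and replace the others by the sets $\Phi^{-1}(T)\setminus M$, with $T$ a stratum of $Z=\Phi(X)$. Off $M$ the map $\Phi$ is a submersion, so these sets are manifolds and satisfy the Whitney conditions among themselves. Thom's condition holds there too, because the kernel in question is always $\ker d\Phi$.

Let $S'$ be a new stratum and $S\subset M$ an old one. Since $S'$ is a locally finite union of old strata, a sequence in $S'$ converging to a point of $S$ has a subsequence in a single old stratum $S''$. As $TS''\subset TS'$, the Whitney conditions for $(S'',S)$ give those for $(S',S)$. Thom's condition over $S$ is automatic, since $\Phi|_S$ is a submersion with discrete fibres and so $\ker d(\Phi|_S)=0$.

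Let $\pi:Z\to\R$ be the second projection. Only finitely many strata meet the compact set $\pi^{-1}[0,\e_0^2/2]$. The critical values of $\pi$ on them in this interval form a subanalytic set of measure zero, hence a finite set. So (T) applies over some interval $(0,\e_1^2)$. For $\e,\e'<\e_1$ it gives homeomorphisms $\Psi:\s_\e\to\s_{\e'}$ and $\psi:f(\s_\e)\to f(\s_{\e'})$ with $f\circ\Psi=\psi\circ f$ and $\Psi(M_\e)=M_{\e'}$. The leaves of $\F_\e$ are the components of the fibres of $f$ on $\s_\e\setminus M_\e$, so $\Psi$ is an equivalence. The last assertion follows from Theorem \ref{t:generic}.
\end{proof}

When all indices are $0$, the equivalence in \cite[Theorem 5.1]{LS} is smooth. This does not extend to arbitrary indices.

\begin{proposition}\label{p:smooth}
Let $n\ge3$, let $\F$ be defined by $f=z_1^4+\dots+z_n^4$, and put
$$g=|z|^2+t_1t_2\,(t_1+2t_2+t_1^2),\qquad\text{where } t=t_1+it_2=(z_1+\dots+z_n)/n .$$
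Then $\F$ carries the Morse structure of $g$, and for small radii each $\F_{\e_0}$ is differentiably equivalent to at most countably many $\F_\e$.
\end{proposition}

\begin{proof}
First consider the quadratic part $|z|^2$. A contact satisfies $\bar z_j=4cz_j^3$ for all $j$. So the numbers $z_j^4$ are equal on the set $J$ of non-zero coordinates, and $|z|^4=|J|\,|f(z)|$. Write a tangent vector as $w_j=u_jz_j/|z_j|$ for $j\in J$. The tangent space of the leaf is $\sum_Ju_j=0$, and the Hessian on it is
$$\sum_{j\in J}\big(|u_j|^2-3\Re u_j^2\big)+\sum_{j\notin J}|w_j|^2 .$$
This form is non-degenerate of index $|J|-1$. By Lemma \ref{l:open}, $\F$ carries the Morse structure of $g$, and a contact of index $k$ near $0$ satisfies $g^2=(k+1+o(1))|f|$. By \cite[Theorem 3.3]{LS}, $M_\e$ is a compact curve on which $f$ is an immersion. At $p\in M_\e$, the tangent line $\ell_p\subset\C$ of the image curve is $df(T_p\s_\e)$.

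By symmetry, the diagonal $z=(t,\dots,t)$ lies in $M$. Put $r=\e/\sqrt n$. The four points of the diagonal with $t=r,ir,-r,-ir$ lie in $M_\e$ and in the fibre $f=nr^4$. At these points the slopes $d\log|t|/d\arg t$ of the curve $g=\e^2$ in the diagonal are proportional to
$$r+1,\quad -2,\quad r-1,\quad 2 .$$
Since $f=nt^4$ on the diagonal, the four lines $\ell_p$ are distinct and, suitably ordered, have cross-ratio $-8/(1-r^2)$.

We claim that the four points lie in the closure of a single leaf $\Lambda$ of $\F_\e$. Fix a small $\e_*$ and let $\e\ll\e_*$. In the fibre $f=nr^4$, the level $g=\e_*^2$ is diffeomorphic to the link of $f$, which is connected because $n\ge3$. Every critical point of this fibre with $\e^2\le g\le\e_*^2$ satisfies $g^2\ge n|f|$, and so has index $n-1$. As we descend, the regular part of each critical level is thus obtained from the level above by removing spheres of codimension $n-1\ge2$. It is connected, and it is identified with a dense subset of the level below. Hence the regular part of the level $g=\e^2$ is connected, which proves the claim.

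Let $\Psi:\s_\e\to\s_{\e_0}$ be a differentiable equivalence. Near each point of $\Lambda$ we have $f\circ\Psi=\chi\circ f$ for a local diffeomorphism $\chi$ of $\C$. The derivative $A$ of $\chi$ at $nr^4$ is locally constant along $\Lambda$, hence constant. By continuity $d(f\circ\Psi)=A\circ df$ at the four points. Their images therefore lie in one fibre of $f$, and the lines $\ell_{\Psi(p)}=A\ell_p$ have cross-ratio $-8/(1-r^2)$. But the pairs of points of $M_{\e_0}$ with the same value of $f$ and distinct lines are isolated, hence countable. So only countably many $r$ are possible.
\end{proof}

\section{Small spheres for vector fields}

\begin{theorem}\label{t:moduli}
For every $n\ge2$ there are a vector field in $\C^n$ with an isolated singularity and a polynomial Morse function $g$ such that the foliation carries the Morse structure of $g$ and, for small radii, each $\F_{\e_0}$ is topologically equivalent to at most countably many $\F_\e$. For $n=2$ one can take a polynomial vector field and $g=|z_1|^2+|z_2|^2$.
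\end{theorem}

The modulus comes from the rigidity of irrational linear flows, a classical source of topological invariants (compare \cite{CKP}). Put $\alpha=\sqrt2$ and
$$F=\sum\lambda_jz_j\p_{z_j},\qquad \lambda_1=1,\quad \lambda_2,\dots,\lambda_{n-1}>0,\quad\lambda_n=-\alpha ,$$
with the $\lambda_j$ linearly independent over $\mathbb Q$. Write $x=z_1$, $y=z_n$ and $p(x)=x-x^3+x^4$. We take
\begin{align*}
\text{(a)}\qquad g&=|x|^2+|y+p(x)|^2 &&\text{if } n=2,\\
\text{(b)}\qquad g&=|p(x)|^2+\sum_{1<j<n}|z_j|^2+|y|^2+\tfrac12\Re y^2 &&\text{if } n\ge3 .
\end{align*}
In case (a), the coordinates $(x,y+p(x))$ make $g$ the round metric and $F$ a polynomial vector field.

\begin{lemma}
In both cases $\F$ carries the Morse structure of $g$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:open} it suffices to treat the quadratic part $q$. In case (a), put $v=x+y$. Then $Fq=|x|^2+(1+\alpha)x\bar v-\alpha|v|^2$. At a contact $x\ne0$ and $v=Ax$, with $A$ real and $\alpha A^2-(1+\alpha)A-1=0$. Using this equation we find
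$$F^2q=\alpha(1+A^2)|x|^2,\qquad F\bar Fq=(1+A^{-2})|x|^2 .$$
These are equal only if $\alpha A^2=1$, which is incompatible with the equation.

In case (b), $Fq=\sum_{j<n}\lambda_j|z_j|^2-\alpha(|y|^2+\frac12y^2)$. So at a contact $y^2$ is real and non-zero. Moreover
$$F\bar Fq=\sum\lambda_j^2|z_j|^2,\qquad F^2q=F\bar Fq+\alpha^2y^2\ge0 .$$
Hence $|F^2q|\ne F\bar Fq$.
\end{proof}

We call \emph{critical torus} of $\F_\e$ the closure of a leaf, if it is homeomorphic to a $2$-torus and meets $M_\e$. Topological equivalences preserve critical tori.

\begin{lemma}\label{l:tori}
For small $\e$ there are finitely many critical tori. Each lies in a coordinate plane $(z_j,y)$. The arguments of $z_j$ and $y$ identify it with $\R^2/2\pi\Z^2$, in such a way that $\F_\e$ becomes the irrational linear foliation of direction $(\lambda_j,-\alpha)$ with the contacts removed.
\end{lemma}

\begin{proof}
Let $R=F+\bar F$ be the generator of the real flow $z_j\mapsto e^{\lambda_js}z_j$. The form $R^2q$ is positive definite. Indeed, it equals $8|x|^2+8|y|^2+2(1-\alpha)^2\Re(x\bar y)$ in case (a), and $4\sum\lambda_j^2|z_j|^2+2\alpha^2\Re y^2$ in case (b). Fix a small closed Euclidean ball $B$ in which $R^2g>0$ away from $0$ and $g$ increases strictly along rays. Since $|z|^2$ is convex along real orbits, each of them meets $B$ in an interval, on which $g$ is strictly convex. Take $\e$ with $g>\e^2$ on $\p B$.

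Given a point with set $J\neq\emptyset$ of non-zero coordinates, let $N$ be its orbit under the real flow and the rotations of the coordinates. The arguments define a map from $N$ to the torus $T^J$, whose fibres are the real orbits. The leaves of $\F$ in $N$ are the preimages of the orbits of the minimal linear flow of direction $(\lambda_j)_{j\in J}$. We call these orbits \emph{lines}. The set $N\cap\s_\e$ is compact and is saturated by $\F_\e$.

If the $\lambda_j$, $j\in J$, have the same sign, then $g$ tends to $0$ at one end of each real orbit. By convexity $Rg\ne0$, so $N\cap \s_\e$ contains no contact.

Suppose now that both signs occur and that $N$ meets $B$. For $\tau\in T^J$, let $m(\tau)$ be the minimum of $g$ on the part in $B$ of the real orbit over $\tau$. Put $\mu(N)=\max m$. By strict convexity, each of the sets
$$N^\pm=N\cap\s_\e\cap\{\pm Rg\ge0\}$$
projects homeomorphically onto $\{m\le\e^2\}$, and they meet exactly over $\{m=\e^2\}$. There are three cases.

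If $\mu(N)<\e^2$, then $Rg\ne0$ on $N\cap\s_\e$, and there is no contact.

If $\mu(N)>\e^2$, then by minimality each line meets $\{m\le\e^2\}$ in compact segments. So the closure of each leaf of $\F_\e$ in $N$ lies in the union of two arcs.

If $\mu(N)=\e^2$, then $N^+$ and $N^-$ are copies of $T^J$. Near a maximum the function $m$ is smooth, and its differential is the derivative of $g$ in the angular directions at the minimizing point. Hence the contacts in $N\cap\s_\e$ are exactly the points of $N^+\cap N^-$. The leaves of $\F_\e$ in $N$ are the components of the lines of $N^\pm$ with these points removed. Each is either a bounded segment or dense in $N^\pm$.

Thus a critical torus is one of the $N^\pm$, with $J=\{j,n\}$ and $\mu(N)=\e^2$. For fixed $j$, the sets $N=\{|z_j|^\alpha|y|^{\lambda_j}=\text{const}\}$ are homothetic to one another, and $\mu(tN)<\mu(N)$ for $0<t<1$. So at most one of them has $\mu(N)=\e^2$.
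\end{proof}

In the plane $(x,y)$, the multivalued function $\theta=\alpha\arg x+\arg y$ is constant along the lines.

\begin{lemma}\label{l:Delta}
For small $\e$ there is a critical torus $T_\e$ in the plane $(x,y)$ with finitely many contacts. At two of them, determinations of $\theta$ differ by a number $\Delta(\e)$ that is an injective function of $\e$.
\end{lemma}

\begin{proof}
For $x=Xe^{ia}$ we have
$$|p(x)|^2=X^2(1+X^4+X^6)+2X^4\big(-\cos2a+X\cos3a-X^3\cos a\big).$$
The last bracket is even in $a$. For $X=0$ it has exactly two maxima, at $\pm\pi/2$, both non-degenerate. So for small $X$, the maximum $P(X)$ of $|p|$ on the circle $|x|=X$ is attained exactly at $a=\pm a(X)$, where
$$a(X)=\frac\pi2+\frac34X+O(X^2).$$
The functions $a(X)$, $P(X)=X+O(X^3)$ and $b(X):=\arg p(Xe^{ia(X)})=a(X)+O(X^2)$ are analytic at $X=0$.

Let $G(X,Y)$ be the maximum of $g$ on the torus $\{|x|=X,\ |y|=Y\}$ of the plane $(x,y)$. In case (a), $G=X^2+(Y+P)^2$, and it is attained at the two points with arguments $\pm(a(X),b(X))$. In case (b), $G=P^2+\frac32Y^2$, and it is attained at the four points with $\arg x=\pm a(X)$ and $y$ real.

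The equation $XG_X=\alpha YG_Y$ reads
$$\alpha Y^2+(\alpha P-XP')Y=X^2+XPP'\quad\text{in (a)},\qquad 3\alpha Y^2=2XPP'\quad\text{in (b)}.$$
It has a unique positive solution $Y(X)$, which is continuous and tends to $0$ with $X$. So for every small $\e$ we can choose a small $X=X(\e)$ with $G(X,Y(X))=\e^2$. Distinct $\e$ give distinct $X$.

Let $N$ be the set, as in the proof of Lemma \ref{l:tori}, that contains the torus $\{|x|=X,\ |y|=Y(X)\}$. Each real orbit in $N$ crosses this torus once. So $m<\e^2$, except possibly on the orbits through the two or four maximum points. At those points the non-negative function $G(|x|,|y|)-g$ vanishes, and so does its differential. Hence $Rg=XG_X-\alpha YG_Y=0$ there, and $m=\e^2$ by convexity.

Thus $\mu(N)=\e^2$, and the contacts in $T_\e:=N^+$ are exactly these maximum points. A line that avoids them is a dense leaf, so $T_\e$ is a critical torus. Take $\Delta=2(\alpha a(X)+b(X))$ in case (a), and $\Delta=2\alpha a(X)$ in case (b). As a function of $X$, each has non-zero derivative at $0$.
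\end{proof}

\begin{proof}[Proof of Theorem \ref{t:moduli}]
Fix a small $\e_0$, and let $\Psi:\s_{\e_0}\to\s_\e$ be a topological equivalence. Then $T=\Psi^{-1}(T_\e)$ is one of the finitely many critical tori of $\F_{\e_0}$, and it contains finitely many contacts. Use Lemma \ref{l:tori} to lift $\Psi:T\to T_\e$ to a homeomorphism $\tilde\Psi$ of $\R^2$. There is $A\in GL(2,\Z)$ with $\tilde\Psi(u+k)=\tilde\Psi(u)+Ak$ for all $k\in2\pi\Z^2$. The lines of $T$ and $T_\e$ lift to the level sets of linear forms $\theta_0$ and $\theta$.

Each line of $T$ is a finite union of leaves and contacts. So along its lift the continuous function $\theta\circ\tilde\Psi$ takes finitely many values, and is constant. Therefore $\theta\circ\tilde\Psi=\chi\circ\theta_0$, where $\chi:\R\to\R$ is continuous and
$$\chi(s+\theta_0(k))=\chi(s)+\theta(Ak)\qquad\text{for all } s\in\R,\ k\in2\pi\Z^2 .$$
The group $\theta_0(2\pi\Z^2)$ is dense in $\R$. Hence $\chi(s+s')-\chi(s)$ is independent of $s$ for every $s'$, and $\chi$ is affine. Its slope is $c=\theta(Ak)/\theta_0(k)$, for any $k\ne0$.

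It follows that $\Delta(\e)=c\,(\theta_0(u_1)-\theta_0(u_2))$, where $u_1,u_2\in\R^2$ are lifts of contacts of $T$. There are only countably many choices of $T$, $A$, $u_1$ and $u_2$. By Lemma \ref{l:Delta}, there are only countably many possibilities for $\e$.
\end{proof}

\end{document}
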